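\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title{Hereditary torsion theories of $BP_{*}BP$-comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hovey and Strickland classified the graded hereditary torsion theories
of $BP_{*}BP$-comodules that contain a nonzero finitely presented
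comodule.  They left the others open, and suggested that there are
uncountably many.  We classify all of them in terms of $\sigma$-ideals
of sets of telescopes, and make the classification explicit for those
generated by regular or by monomial quotients of $BP_{*}$.  There are
exactly $2^{2^{\aleph_{0}}}$ torsion theories.  We also show that they
cannot be classified by the subsets of a space or by Landweber exact
modules, and that those with one cyclic generator have no complete
Borel invariants.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{hereditary torsion theory} in a Grothendieck category is a class
of objects closed under subobjects, quotients, extensions and direct
sums.  These are the classes one can kill by an exact localization.
They matter in algebraic topology because, when $E$ is Landweber exact
over the Brown--Peterson spectrum $BP$, the category of
$E_{*}E$-comodules is such a localization of the category of
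$BP_{*}BP$-comodules~\cite{HS}.

One therefore wants to know all the hereditary torsion theories of
graded $BP_{*}BP$-comodules that are closed under shifts.  From now on
we just call these \emph{torsion theories}.  The evident examples are
the classes $\cat{T}_{n}$ of $v_{n}$-torsion comodules, where $v_{0}=p$
and $\cat{T}_{-1}$ is the whole category.  Jeanneret, Landweber and
Ravenel~\cite{JLR} classified the Serre classes of finitely presented
comodules.  Hovey and Strickland~\cite[Theorem~3.1]{HS} then proved that
a torsion theory containing a nonzero finitely presented comodule is one
of the $\cat{T}_{n}$, and Barthel and Heard~\cite[Section~2]{BH} deduced
the classification for Landweber exact theories of finite height.  Every
remaining torsion theory lies in
$\cat{T}_{\infty}=\bigcap_{n}\cat{T}_{n}$.  Hovey and Strickland left
these open.  By analogy with a conjecture of Ravenel on Bousfield
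classes~\cite[Section~2]{Rav84}, they suggested that there are
uncountably many~\cite[Section~3]{HS}.

The purpose of this paper is to finish the classification.  For modules
over a commutative Noetherian ring, Gabriel~\cite{Gab} showed that it is
enough to record the primes at which a module is supported.  That is
useless here, since every nonzero comodule in $\cat{T}_{\infty}$ is
supported at the one prime $(p,v_{1},v_{2},\dotsc)$.  Instead of
inverting a single element, we invert a sequence
$a=(a_{1},a_{2},\dotsc)$, forming the flat module
\[
F_{a}=\varinjlim\,\bigl(BP_{*}\xrightarrow{a_{1}}BP_{*}
\xrightarrow{a_{2}}BP_{*}\xrightarrow{}\dotsb\bigr).
\]
These telescopes, and their relation to $T$-nilpotence, go back to
Bass~\cite{Bass}.  We let $\Supp M$ be the set of all $a$ such that
$F_{a}\otimes M\neq 0$.  If $N$ is countable, we show that $M$ is in the
torsion theory generated by $N$ if and only if
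$\Supp M\subseteq\Supp N$.  In general, Theorem~\ref{thm-main} says that
torsion theories correspond bijectively to the $\sigma$-ideals generated
by sets of the form $\Supp (BP_{*}/I)$, where $I$ is an invariant ideal.
We prove this in Section~\ref{sec-class}, after some preparation in
Section~\ref{sec-basic}.

In Section~\ref{sec-explicit} we work out two cases completely.  If $J$
and $J'$ are generated by infinite invariant regular sequences, then
$BP_{*}/J$ is in the torsion theory generated by $BP_{*}/J'$ if and only
if
\[
J'\subseteq J+(p,v_{1},\dotsc,v_{n-1})\quad\text{for some } n.
\]
This already proves the conjecture of Hovey and Strickland.  For
monomial ideals, we reduce the classification to a covering condition on
sequences of exponents.  In Section~\ref{sec-trees} we use this to embed
the lattice of all $\sigma$-ideals of closed subsets of the Baire space
in the lattice of torsion theories, and conclude that there are exactly
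$2^{2^{\aleph_{0}}}$ torsion theories.  The closest precedent is the
theorem of Dwyer and Palmieri~\cite{DP} that the derived category of a
truncated polynomial algebra on infinitely many generators has this many
Bousfield classes.  Such an algebra occurs in our construction too, as a
ring of primitives.

Our general classification takes the invariant ideals of $BP_{*}$ as
given, and we do not attempt to list them.  The reader may also wonder
whether something simpler than $\sigma$-ideals would do.
Section~\ref{sec-simpler} rules out three natural candidates.  There are
two torsion theories that are not distinguished by any notion of support
compatible with joins and finite intersections.  No Landweber exact
module distinguishes them either.  Finally, the condition that
$BP_{*}/I$ and $BP_{*}/I'$ generate the same torsion theory is complete
coanalytic.  All of our results hold at every prime.  They concern
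comodules only, and we make no claim about Ravenel's conjecture.

\section{Torsion theories and invariant ideals}\label{sec-basic}

In this section we reduce the study of torsion theories to a question
about annihilators.

We first fix notation.  We write $A=BP_{*}=\Zp[v_{1},v_{2},\dotsc]$ and
$\Gamma=BP_{*}BP=A[t_{1},t_{2},\dotsc]$, and tensor products are over
$A$.  Modules, comodules and ideals are graded, and elements are
homogeneous.  An ideal $I$ is \emph{invariant} if it is a subcomodule of
$A$, or equivalently if $\eta_{L}(I)\Gamma=\eta_{R}(I)\Gamma$.  The
ideals $I_{n}=(p,v_{1},\dotsc,v_{n-1})$ are invariant.  The ring of
primitives in $A/I_{n}$ is $\Fp[v_{n}]$ if $n\geq 1$, and is $\Zp$ if
$n=0$~\cite[Theorem~4.3.2]{Rav86}.

\subsection{Basic structure}

The dualizable comodules generate the category of $\Gamma$-comodules.
Consequently this category is a Grothendieck category, and each comodule
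is the union of those of its subcomodules that are finitely generated
over $A$~\cite[Section~1.4]{Hov}.  Since $A$ is countable, these
subcomodules are countable.

Given a module $M$ and an ideal $I$, let $M[I]$ be the submodule of
elements killed by $I$.  Part~(a) of the next lemma is well known.

\begin{lemma}\label{lem-primitive}
Let $M$ be a comodule.
\begin{enumerate}
\item[(a)] If $M\neq 0$, then $M$ has a nonzero primitive $x$.  The
ideal $\Ann x$ is invariant, and $Ax$ is a subcomodule isomorphic to a
shift of $A/\Ann x$.
\item[(b)] If $I$ is invariant, then $M[I]$ is a subcomodule.
\end{enumerate}
\end{lemma}

\begin{proof}
The conjugates of the monomials in the $t_{i}$ are a basis of $\Gamma$
as a right $A$-module.  Those other than $1$, which we call
$\gamma_{j}$, have positive degree and are killed by the counit.  Thus
the coaction has the form
\[
\psi(x)=1\otimes x+\sum_{j}\gamma_{j}\otimes x_{j},
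\]
where the $x_{j}$ are unique and have lower degree than $x$.  A nonzero
finitely generated subcomodule is bounded below, and its elements of
lowest degree are therefore primitive.  A primitive $x$ defines a
comodule map from a shift of $A$ to $M$, with kernel $\Ann x$ and image
$Ax$.  This proves~(a).

For~(b), suppose $Ix=0$.  In the $\Gamma$-module $\Gamma\otimes M$, the
element $\psi(x)$ is killed by $\eta_{L}(I)$, and hence by
$\eta_{R}(I)$.  So $\sum_{j}\gamma_{j}\otimes bx_{j}=0$ for all
$b\in I$, and each $x_{j}$ is in $M[I]$.
\end{proof}

\subsection{Generation}

We write $\gen{M}$ for the smallest torsion theory containing $M$.  If
$\cat{F}$ is a set of invariant ideals, we write $\cat{T}(\cat{F})$ for
the smallest one containing $A/K$ for all $K\in\cat{F}$.  The following
criterion is standard for modules~\cite[Chapter~VI]{Ste}; the use of
primitives to carry it over to comodules is as
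in~\cite[Proposition~3.2]{HS}.

\begin{proposition}\label{prop-criterion}
Let $\cat{F}$ be a set of invariant ideals, and let $M$ be a comodule.
The following are equivalent.
\begin{enumerate}
\item[(a)] $M\in\cat{T}(\cat{F})$.
\item[(b)] For every nonzero quotient \emph{module} $Q$ of $M$, there is
a $K\in\cat{F}$ such that $Q[K]\neq 0$.
\item[(c)] The same holds for every nonzero quotient \emph{comodule} $Q$
of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $Q$ is a nonzero quotient module with $Q[K]=0$ for all
$K\in\cat{F}$, and let $E$ be its injective hull as a graded $A$-module.
Then $E[K]\cap Q=0$, so $E[K]=0$.  The comodules that have no nonzero
module map of any degree to $E$ form a torsion theory.  It contains each
$A/K$ but not $M$.  Thus (a) implies~(b), and clearly (b) implies~(c).

Now assume~(c).  Let $M'$ be the largest subcomodule of $M$ in
$\cat{T}(\cat{F})$.  Then $Q=M/M'$ has no nonzero subcomodule in
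$\cat{T}(\cat{F})$.  If $Q\neq 0$, then some $Q[K]$ is nonzero, and so
contains a nonzero primitive $x$ by Lemma~\ref{lem-primitive}.  But $Ax$
is a quotient of a shift of $A/K$, a contradiction.  Hence $M=M'$.
\end{proof}

\begin{corollary}\label{cor-basic}
\begin{enumerate}
\item[(a)] Every torsion theory $\cat{T}$ equals $\cat{T}(\cat{F})$,
where $\cat{F}$ is the set of invariant ideals $K$ with
$A/K\in\cat{T}$.
\item[(b)] If $K$ is invariant and $K^{r}M=0$ for some $r$, then
$M\in\gen{A/K}$.
\item[(c)] The intersection $\cat{T}(\cat{F})\cap\cat{T}(\cat{F}')$ is
generated by the comodules $A/(K+K')$ with $K\in\cat{F}$ and
$K'\in\cat{F}'$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we check condition~(c) of
Proposition~\ref{prop-criterion} for a nonzero quotient comodule $Q$ of
$M$.  If $M\in\cat{T}$, then $Q$ has a nonzero primitive $x$, and
$\Ann x\in\cat{F}$.  This proves~(a).  If $K^{r}M=0$, then the last
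nonzero $K^{i}Q$ lies in $Q[K]$, proving~(b).  If $M$ is in the
intersection in~(c), then some $Q[K]$ is a nonzero comodule in
$\cat{T}(\cat{F}')$, so some $Q[K][K']=Q[K+K']$ is nonzero.  Conversely,
$A/(K+K')$ is a quotient of both $A/K$ and $A/K'$.
\end{proof}

Note that $A/I_{n+1}$ is in $\cat{T}_{n}$ but not in
$\cat{T}_{\infty}$.  So the theorem of Hovey and Strickland quoted in
the introduction shows that $\cat{T}_{\infty}$ contains no nonzero
finitely presented comodule.

\section{The classification}\label{sec-class}

We now attach a $\sigma$-ideal to each torsion theory, and show that it
is a complete invariant.

\subsection{Telescopes and supports}

Let $H$ be the countable set of homogeneous elements of $A$, and let
$\Omega$ be the set of sequences $a=(a_{1},a_{2},\dotsc)$ in $H$.  For
$a\in\Omega$, let $F_{a}$ be the colimit of the sequence of
multiplication maps $a_{1},a_{2},\dotsc$ between copies of $A$, shifted
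so that the maps have degree $0$.

\begin{definition}
The \emph{support} of a comodule $M$ is
\[
\Supp M=\{a\in\Omega \mid F_{a}\otimes M\neq 0\}.
\]
For an invariant ideal $I$, we put $V(I)=\Supp(A/I)$.
\end{definition}

Explicitly, $a\in\Supp M$ if and only if there are $x\in M$ and
$k\geq 1$ such that $a_{k}\dotsm a_{n}x\neq 0$ for all $n\geq k$.  In
particular,
\begin{equation}\label{eq-V}
V(I)=\{a \mid \text{for some $k$, we have }
a_{k}\dotsm a_{n}\notin I\text{ for all } n\geq k\}.
\end{equation}
The module $F_{a}$ is flat, so the comodules it kills form a torsion
theory.  It follows that $\Supp M\subseteq\Supp N$ whenever
$M\in\gen{N}$.  The constant sequence $1$ is in the support of every
nonzero comodule.

Recall that a \emph{$\sigma$-ideal} on $\Omega$ is a nonempty family of
subsets that is closed under taking subsets and countable unions.

\begin{definition}
Given a set $\cat{F}$ of invariant ideals, let $\cat{I}(\cat{F})$ be the
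$\sigma$-ideal of all subsets of $\Omega$ that can be covered by
countably many sets $V(K)$ with $K\in\cat{F}$.  A $\sigma$-ideal of this
form is called \emph{invariant}.
\end{definition}

If $w$ is a finite sequence in $H$ and $X\subseteq\Omega$, we write $wX$
for the set obtained by prefixing $w$ to each member of $X$.
By~\eqref{eq-V} we have $wV(K)\subseteq V(K)$.  Hence
$X\in\cat{I}(\cat{F})$ implies $wX\in\cat{I}(\cat{F})$.

\subsection{The main theorem}

The classification rests on the following proposition.

\begin{proposition}\label{prop-main}
Let $\cat{F}$ be a set of invariant ideals, and let $M$ be a countable
comodule.  Then $M\in\cat{T}(\cat{F})$ if and only if
$\Supp M\in\cat{I}(\cat{F})$.
\end{proposition}

\begin{proof}
Suppose first that $M\in\cat{T}(\cat{F})$.  For $x\in M$, put
\[
Z(x)=\{a\in\Omega\mid a_{1}\dotsm a_{n}x\neq 0\text{ for all } n\}.
\]
We have $Z(0)=\emptyset$ and $Z(bx)\subseteq Z(x)$, and
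$Z(x+y)\subseteq Z(x)\cup Z(y)$ if $x$ and $y$ have the same degree.  So
the $x$ with $Z(x)\in\cat{I}(\cat{F})$ are the homogeneous elements of a
submodule $M'$.

We claim that $(M/M')[K]=0$ for every $K\in\cat{F}$.  Suppose that
$Kx\subseteq M'$, and let $a\in Z(x)$.  If none of the products
$a_{1}\dotsm a_{n}$ lies in $K$, then $a\in V(K)$.  Otherwise, $a$ has
an initial segment $w$ whose product $b_{w}$ lies in $K$, and then
$a\in wZ(b_{w}x)$.  Thus
\[
Z(x)\subseteq V(K)\cup\bigcup_{w\,:\,b_{w}\in K}wZ(b_{w}x).
\]
There are only countably many $w$, and each set on the right is in
$\cat{I}(\cat{F})$.  So $x\in M'$, proving the claim.

Proposition~\ref{prop-criterion}(b) now gives $M'=M$.  The support of
$M$ is the union of the countably many sets $wZ(x)$, so it is in
$\cat{I}(\cat{F})$.

Conversely, suppose $\Supp M\in\cat{I}(\cat{F})$.  We may assume that
$M\neq 0$, so that its support is nonempty.  Choose a sequence
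$K_{1},K_{2},\dotsc$ in $\cat{F}$ such that the $V(K_{n})$ cover
$\Supp M$, and such that each ideal in the sequence occurs infinitely
often.  If $M\notin\cat{T}(\cat{F})$, then $M$ has a nonzero quotient
comodule $Q$ with $Q[K_{n}]=0$ for all $n$.  Take a nonzero $x\in Q$.
We can then choose $a_{n}\in K_{n}$ inductively so that
$a_{1}\dotsm a_{n}x\neq 0$.  The resulting sequence $a$ is in $\Supp Q$,
and so in $\Supp M$.  But each $K_{n}$ contains infinitely many terms of
$a$, so $a$ is in no $V(K_{n})$.  This is a contradiction.
\end{proof}

\begin{theorem}\label{thm-main}
For a torsion theory $\cat{T}$, let $\sigma(\cat{T})$ be the
$\sigma$-ideal generated by the supports of the countable comodules in
$\cat{T}$.  Then $\sigma$ is an isomorphism from the partially ordered
set of torsion theories to that of invariant $\sigma$-ideals on
$\Omega$.  A comodule $M$ is in $\cat{T}$ if and only if
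$\Supp N\in\sigma(\cat{T})$ for every finitely generated subcomodule $N$
of $M$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop-main} shows that
$\sigma(\cat{T}(\cat{F}))=\cat{I}(\cat{F})$ for every $\cat{F}$.  By
Corollary~\ref{cor-basic}(a), the image of $\sigma$ therefore consists
exactly of the invariant $\sigma$-ideals.  A comodule is in $\cat{T}$ if
and only if all of its finitely generated subcomodules are, so the last
statement also follows from Proposition~\ref{prop-main}.  It shows that
$\sigma(\cat{T})\subseteq\sigma(\cat{T}')$ implies
$\cat{T}\subseteq\cat{T}'$, and the converse is clear.
\end{proof}

When there is a countable generator, one subset of $\Omega$ is enough.

\begin{corollary}\label{cor-countable}
Let $N$ be a countable comodule.  An arbitrary comodule $M$ is in
$\gen{N}$ if and only if $\Supp M\subseteq\Supp N$.  In particular,
there is a flat $A$-module $F$ such that
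$\gen{N}=\{M\mid F\otimes M=0\}$.
\end{corollary}

\begin{proof}
We have already seen that the condition is necessary.  It is sufficient
by Theorem~\ref{thm-main}, since $\Supp N\in\sigma(\gen{N})$.  For $F$,
take the direct sum of the $F_{a}$ with $a\notin\Supp N$.
\end{proof}

For example, $\cat{T}_{n}=\gen{A/I_{n+1}}$
by~\cite[Proposition~3.2]{HS}, so $\sigma(\cat{T}_{n})$ consists of all
the subsets of $V(I_{n+1})$.

\section{Regular and monomial quotients}\label{sec-explicit}

In this section we make the classification explicit for two families of
generators in $\cat{T}_{\infty}$.

\subsection{Regular sequences}

An \emph{infinite invariant regular sequence} is a sequence of nonunits
$q_{0},q_{1},\dotsc$ in $A$ such that each $q_{n}$ is primitive, and is
not a zero divisor, modulo $J_{n}=(q_{0},\dotsc,q_{n-1})$.  We call the
ideal $J$ it generates a \emph{regular ideal}.

As observed by Landweber~\cite{Lan}, after multiplying by units we have
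\begin{equation}\label{eq-regular}
q_{n}\equiv v_{n}^{e_{n}}\pmod{I_{n}}\quad\text{with } e_{n}\geq 1,
\qquad J_{n}\subseteq I_{n}\subseteq\sqrt{J_{n}}.
\end{equation}
Indeed, assume the inclusions for $n$.  Then $q_{n}$ is primitive modulo
$I_{n}$, and it is not in $I_{n}$ because it is not nilpotent modulo
$J_{n}$.  This gives the congruence, and with it the inclusions for
$n+1$.  In particular, $A/J\in\cat{T}_{\infty}$.

The element $q_{n}$ may well involve generators $v_{m}$ with $m>n$.  The
next lemma says that this does no harm.

\begin{lemma}\label{lem-regular}
Let $J$ be a regular ideal, and let $y$ be a nonzero element of
$A/(J+(p))$.  Then $\Ann y\subseteq J+I_{n}$ for some $n$.
\end{lemma}

\begin{proof}
We work in $\Fp[v_{1},v_{2},\dotsc]$, where the image $\overline{J}$ of
$J$ is generated by the $q_{k}$ with $k\geq 1$.  Order the monomials by
comparing first their exponents of $v_{1}$, then their exponents of
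$v_{2}$, and so on.  The least monomial of a product is the product of
the least monomials of the factors.  By~\eqref{eq-regular}, the least
monomial of $q_{k}$ is $v_{k}^{e_{k}}$.  Call a monomial \emph{standard}
if it is divisible by no $v_{k}^{e_{k}}$.

Modulo $\overline{J}$, a nonstandard monomial is a combination of larger
monomials of the same degree.  There are finitely many monomials in each
degree, so every element is congruent to a combination of standard
monomials.  On the other hand, the least monomial of a nonzero element
of $\overline{J}$ is never standard.  To see this, we may restrict to
finitely many $q_{k}$ and finitely many variables.  Ordering first by
degree, and then by the reverse of our order, gives a monomial order in
the usual sense.  The leading monomials $v_{k}^{e_{k}}$ of the $q_{k}$
are pairwise coprime, so the $q_{k}$ are a Gr\"obner basis by
Buchberger's criterion~\cite[Chapter~2, \S 9]{CLO}.

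Now represent $y$ by a combination of standard monomials, and choose
$n\geq 1$ so that these involve only $v_{1},\dotsc,v_{n-1}$.  Suppose
$b\notin J+I_{n}$, and represent $b$ in the same way.  Some monomial of
$b$ involves none of $v_{1},\dotsc,v_{n-1}$, so the same is true of its
least monomial.  The least monomial of $by$ is then a product of two
standard monomials in disjoint sets of variables, and so is standard.
Hence $by\notin\overline{J}$.
\end{proof}

For regular ideals, write $J\preceq J'$ if $J'\subseteq J+I_{n}$ for
some $n$.  This is a preorder.

\begin{theorem}\label{thm-regular}
Let $J$ be a regular ideal, and let $\cat{F}$ be any set of invariant
ideals.  Then $A/J\in\cat{T}(\cat{F})$ if and only if
$K\subseteq J+I_{n}$ for some $K\in\cat{F}$ and some $n$.  Consequently,
$\cat{F}\mapsto\cat{T}(\cat{F})$ is a bijection from the sets of regular
ideals that are downward closed under $\preceq$ to the torsion theories
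generated by quotients of $A$ by regular ideals.
\end{theorem}

\begin{proof}
By~\eqref{eq-regular}, $J$ contains a power of $I_{n}$.  So if
$K\subseteq J+I_{n}$, then $J$ contains a power of $K$, and
Corollary~\ref{cor-basic}(b) applies.  Conversely, if
$A/J\in\cat{T}(\cat{F})$, then some $K\in\cat{F}$ kills a nonzero
element of $A/(J+(p))$, by Proposition~\ref{prop-criterion}.  Now apply
Lemma~\ref{lem-regular}.  When $\cat{F}$ consists of regular ideals, we
have shown that the regular $J$ with $A/J\in\cat{T}(\cat{F})$ form the
downward closure of $\cat{F}$.  This gives the last statement.
\end{proof}

We can now prove the conjecture of Hovey and Strickland.

\begin{corollary}
There is a chain of torsion theories, ordered like the real numbers,
none of which contains a nonzero finitely presented comodule.
\end{corollary}

\begin{proof}
Given a nondecreasing sequence $f$ of nonnegative integers, put
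\[
J(f)=(p,v_{1}^{p^{f(1)}},v_{2}^{p^{f(2)}},\dotsc).
\]
Since $v_{n}$ is primitive modulo $I_{n}$, for any power $q$ of $p$ we
have
\begin{equation}\label{eq-Frobenius}
\eta_{R}(v_{n}^{q})\equiv v_{n}^{q}
\pmod{(p,v_{1}^{q},\dotsc,v_{n-1}^{q})\Gamma}.
\end{equation}
Hence $J(f)$ is regular.  We have $J(f)\preceq J(g)$ if and only if
$f(n)\leq g(n)$ for all large $n$.  Now take the torsion theories
$\gen{A/J(f)}$, where $f(n)=\lfloor rn\rfloor$ and $r$ runs through the
positive reals.
\end{proof}

\subsection{Monomial ideals}

By a \emph{monomial ideal} we mean a proper invariant ideal that is
generated by $p$ and some monomials in $v_{1},v_{2},\dotsc$, and that
contains a power of each $v_{n}$.  For such an ideal $I$, let
$\Delta(I)$ be the set of sequences $E=(E_{1},E_{2},\dotsc)$ of
nonnegative integers such that, for some $k$,
\[
v_{k}^{E_{k}}\dotsm v_{n}^{E_{n}}\notin I\quad\text{for all } n\geq k.
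\]
In other words, $E\in\Delta(I)$ if and only if
$(v_{1}^{E_{1}},v_{2}^{E_{2}},\dotsc)\in V(I)$.  It turns out that this
small part of the support is all we need.

\begin{theorem}\label{thm-monomial}
Let $I$ be a monomial ideal, and let $\cat{F}$ be a set of monomial
ideals.  Then $A/I\in\cat{T}(\cat{F})$ if and only if $\Delta(I)$ is
covered by countably many sets $\Delta(K)$ with $K\in\cat{F}$.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{prop-main}.  For the
converse, note that $\Delta(I)$ contains the zero sequence, so is
nonempty.  Choose $K_{1},K_{2},\dotsc$ in $\cat{F}$, each occurring
infinitely often, so that the $\Delta(K_{r})$ cover $\Delta(I)$.
Suppose $A/I\notin\cat{T}(\cat{F})$.  By
Proposition~\ref{prop-criterion}, there is a proper ideal $L\supseteq I$
with $(A/L)[K_{r}]=0$ for all $r$.

We construct integers $1=n_{1}<n_{2}<\dotsb$ and monomials
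$m_{r}\notin L$ such that $m_{r}$ involves only the $v_{i}$ with
$1\leq i<n_{r}$, and $v_{i}m_{r}\in L$ for all these $i$.  Begin with
$m_{1}=1$.  Given $m_{r}$, we have $K_{r}m_{r}\not\subseteq L$.  Since
$p\in L$, there is a monomial $b_{r}\in K_{r}$ with
$b_{r}m_{r}\notin L$.  This monomial cannot involve any $v_{i}$ with
$i<n_{r}$.  Choose $n_{r+1}>n_{r}$ larger than the index of each
variable in $b_{r}$.  Then multiply $b_{r}m_{r}$ by variables $v_{i}$
with $n_{r}\leq i<n_{r+1}$ for as long as it is possible to stay outside
$L$.  This process stops, because each $v_{i}$ is nilpotent modulo $L$.
We let $m_{r+1}$ be the result.

The quotient $m_{r+1}/m_{r}$ involves only the $v_{i}$ with
$n_{r}\leq i<n_{r+1}$, so there is a sequence $E$ such that
\[
m_{r+1}/m_{r}=\prod_{n_{r}\leq i<n_{r+1}}v_{i}^{E_{i}}
\quad\text{for all } r.
\]
Each product $v_{1}^{E_{1}}\dotsm v_{n}^{E_{n}}$ divides some $m_{r}$,
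so is not in $I$.  Thus $E\in\Delta(I)$.  But $m_{r+1}/m_{r}$ is a
multiple of $b_{r}$, and so is in $K_{r}$.  As each ideal occurs
infinitely often in our list, $E$ is in no $\Delta(K_{r})$.  This is a
contradiction.
\end{proof}

\section{Trees}\label{sec-trees}

The object of this section is to show that the covering condition of
Theorem~\ref{thm-monomial} can encode countable covers of arbitrary
closed subsets of the Baire space $\N^{\N}$.

\subsection{Construction and basic properties}

Let $W$ be the set of finite sequences of natural numbers, which we call
\emph{nodes}.  Two nodes are \emph{comparable} if one is an initial
segment of the other, and a \emph{chain} is a set of pairwise comparable
nodes.  A \emph{tree} is a subset $S$ of $W$, possibly empty, that is
closed under initial segments.  We write $[S]$ for the set of
\emph{branches} of $S$, the points of $\N^{\N}$ all of whose finite
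initial segments are in $S$.  The sets $[S]$ are precisely the closed
subsets of $\N^{\N}$.

Fix a bijection $\nu$ from $W$ to the positive integers.  For the rest
of the paper, put
\[
J=(p,v_{1}^{2p},v_{2}^{2p^{2}},v_{3}^{2p^{3}},\dotsc),\qquad
x_{s}=v_{\nu(s)}^{p^{\nu(s)}}\quad\text{for } s\in W.
\]
We have $p^{n}\geq 2p^{i}$ for $i<n$.  So~\eqref{eq-Frobenius} shows
that $J$ is invariant, and that each $x_{s}$ is primitive in $A/J$.  Any
ideal generated by $J$ and products of the $x_{s}$ is therefore
invariant.  For a finite set $F$ of nodes, write
$x_{F}=\prod_{s\in F}x_{s}$.  Then $A/J$ has a basis over $\Fp$
consisting of the elements $mx_{F}$, where $m$ is a monomial in which
each $v_{n}$ has exponent less than $p^{n}$.  Multiplication by $x_{s}$
takes $mx_{F}$ to $0$ if $s\in F$, and to $mx_{F\cup\{s\}}$ otherwise.

\begin{definition}
For a tree $S$, let $\fa_{S}$ be the ideal generated by $J$, the $x_{s}$
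with $s\notin S$, and the $x_{s}x_{t}$ with $s$ and $t$ incomparable.
Put $M_{S}=A/\fa_{S}$.
\end{definition}

The ideal $\fa_{S}$ is monomial, and $M_{S}\in\cat{T}_{\infty}$.  A
basis of $M_{S}$ is given by the $mx_{F}$ for which $F$ is a chain in
$S$; the empty chain is allowed.  For example,
\[
M_{\emptyset}=A/(p,v_{1}^{p},v_{2}^{p^{2}},v_{3}^{p^{3}},\dotsc).
\]
We have $\fa_{R}+\fa_{S}=\fa_{R\cap S}$.  In particular, $M_{R}$ is a
quotient of $M_{S}$ when $R\subseteq S$.

\begin{proposition}\label{prop-trees}
Let $S$ be a tree, and let $\cat{R}$ be a set of trees.  Then $M_{S}$ is
in the torsion theory generated by $M_{\emptyset}$ and the $M_{R}$ with
$R\in\cat{R}$ if and only if $[S]$ is covered by countably many sets
$[R]$ with $R\in\cat{R}$.
\end{proposition}

\begin{proof}
For a sequence of exponents $E$, let $P(E)$ be the set of nodes $s$ with
$E_{\nu(s)}\geq p^{\nu(s)}$.  Our basis of $M_{R}$ shows that
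$E\in\Delta(\fa_{R})$ if and only if $E_{n}<2p^{n}$ for all large $n$,
and $P(E)$ becomes a chain in $R$ after finitely many nodes are removed.

Consider only those $E$ with $E_{n}<2p^{n}$ for all large $n$.  Such an
$E$ is in $\Delta(\fa_{\emptyset})$ exactly when $P(E)$ is finite.  An
infinite chain consists of initial segments of a unique $c\in\N^{\N}$,
and is contained in $R$ if and only if $c\in[R]$.  So, when $P(E)$ is
infinite, $E$ is in $\Delta(\fa_{R})$ exactly when almost all the nodes
in $P(E)$ are initial segments of some $c\in[R]$.  The point $c$ is
determined by $E$.  Every $c$ arises in this way, since we can take
$E_{\nu(s)}$ to be $p^{\nu(s)}$ on the initial segments of $c$ and $0$
elsewhere.  For any trees $R_{j}$, it follows that
\[
\Delta(\fa_{S})\subseteq\Delta(\fa_{\emptyset})\cup
\bigcup_{j}\Delta(\fa_{R_{j}})
\quad\Longleftrightarrow\quad
[S]\subseteq\bigcup_{j}[R_{j}].
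\]
Theorem~\ref{thm-monomial} completes the proof.
\end{proof}

\subsection{The number of torsion theories}

A \emph{$\sigma$-ideal of closed sets} is a family $\cat{C}$ of closed
subsets of $\N^{\N}$ that contains $\emptyset$, and contains every
closed set covered by countably many of its members;
compare~\cite{KLW}.  Let $\Theta(\cat{C})$ be the torsion theory
generated by the $M_{S}$ with $[S]\in\cat{C}$.

\begin{theorem}\label{thm-embedding}
We have $M_{S}\in\Theta(\cat{C})$ if and only if $[S]\in\cat{C}$.  The
map $\Theta$ embeds the lattice of $\sigma$-ideals of closed sets in the
lattice of torsion theories contained in $\cat{T}_{\infty}$, preserving
binary intersections and joins of nonempty families.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop-trees}, and it implies that
$\Theta$ is injective.  The join of a family $\cat{C}_{i}$ consists of
the closed sets covered by countably many members of
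$\bigcup_{i}\cat{C}_{i}$.  So the same proposition shows that $\Theta$
preserves nonempty joins.  By Corollary~\ref{cor-basic}(c),
$\Theta(\cat{C})\cap\Theta(\cat{C}')$ is generated by the $M_{R\cap S}$
with $[R]\in\cat{C}$ and $[S]\in\cat{C}'$.  Since
$[R\cap S]=[R]\cap[S]$, it equals $\Theta(\cat{C}\cap\cat{C}')$.
\end{proof}

\begin{corollary}\label{cor-count}
There are exactly $2^{2^{\aleph_{0}}}$ torsion theories of
$BP_{*}BP$-comodules, and the same number that contain no nonzero
finitely presented comodule.
\end{corollary}

\begin{proof}
The countable ring $A$ has at most $2^{\aleph_{0}}$ ideals, so
Corollary~\ref{cor-basic}(a) gives the upper bound.  For any subset $X$
of $\N^{\N}$, the countable closed sets contained in $X$ form a
$\sigma$-ideal of closed sets, whose union is $X$.
Theorem~\ref{thm-embedding} now gives the lower bound.
\end{proof}

\section{Comparison with simpler invariants}\label{sec-simpler}

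We end the paper by showing that the more familiar ways of classifying
torsion theories cannot work for $BP_{*}BP$.  Let $\cat{U}$ be the image
under $\Theta$ of the $\sigma$-ideal of countable closed sets, and let
$\cat{V}=\gen{M_{W}}$ be the image of the $\sigma$-ideal of all closed
sets.  By Theorem~\ref{thm-embedding}, $\cat{U}$ is properly contained
in $\cat{V}$.

\subsection{Subsets of a space}

Gabriel's classification~\cite{Gab} takes joins to unions and finite
intersections to intersections.  No classification of our torsion
theories can do that.

\begin{theorem}\label{thm-space}
Let $X$ be a set, and let $\phi$ be a map from torsion theories to
subsets of $X$ that takes arbitrary joins to unions and preserves binary
intersections.  Then $\phi(\cat{U})=\phi(\cat{V})$.  In particular, the
lattice of torsion theories is not isomorphic to the lattice of open
sets of any topological space.
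\end{theorem}

\begin{proof}
The map $\phi$ preserves inclusions, so it suffices to show that
$z\notin\phi(\cat{U})$ implies $z\notin\phi(\cat{V})$.  Let $\cat{P}$ be
the join of all $\cat{T}$ with $z\notin\phi(\cat{T})$.  Then
$\cat{T}\subseteq\cat{P}$ if and only if $z\notin\phi(\cat{T})$.  Thus
$\cat{U}\subseteq\cat{P}$, and if $\cat{P}$ contains the intersection of
two torsion theories, it contains one of them.

For a node $s$, let $W_{s}$ be the tree of nodes comparable with $s$.
If $s$ and $t$ are incomparable, then $W_{s}\cap W_{t}$ has no branches,
so
\[
\gen{M_{W_{s}}}\cap\gen{M_{W_{t}}}=\gen{M_{W_{s}\cap W_{t}}}
\subseteq\cat{U}\subseteq\cat{P}.
\]
Hence the nodes $s$ with $M_{W_{s}}\notin\cat{P}$ form a chain.  At most
one point of $\N^{\N}$ has all of its initial segments in this chain.
Every other point lies in one of the countably many sets $[W_{s}]$ with
$M_{W_{s}}\in\cat{P}$.  A single point has the form $[R]$ with
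$M_{R}\in\cat{U}$.  Proposition~\ref{prop-trees} therefore gives
$M_{W}\in\cat{P}$, and so $z\notin\phi(\cat{V})$.
\end{proof}

The same comodule shows that the structure theory of injectives behind
Gabriel's theorem fails here.  Recall that a nonzero object is
\emph{uniform} if any two nonzero subobjects have nonzero intersection.

\begin{proposition}
The comodule $M_{W}$ has no uniform subcomodule.  Hence its injective
hull has no indecomposable summand, and the category of
$BP_{*}BP$-comodules does not have Gabriel dimension.
\end{proposition}

\begin{proof}
Let $N$ be a subcomodule containing a nonzero element $y$, and let
$mx_{F}$ be a basis element occurring in $y$.  Choose incomparable nodes
$s$ and $t$, each of which properly extends every node in $F$.  Then
$x_{s}y$ and $x_{t}y$ are nonzero.  Since $x_{s}$ and $x_{t}$ are
primitive, $x_{s}N$ and $x_{t}N$ are nonzero subcomodules of $N$.  Their
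intersection is $0$, because no chain contains both $s$ and $t$.

An indecomposable injective is uniform, and a nonzero summand of the
injective hull meets $M_{W}$.  This gives the second statement.  In a
Grothendieck category with Gabriel dimension, every injective is the
hull of a sum of indecomposable injectives~\cite[Chapter~IV]{Gab}, which
gives the third.
\end{proof}

\subsection{Landweber exact modules}

An $A$-module $L$ is \emph{Landweber exact} if $L\otimes(-)$ is exact on
comodules.  The comodules it kills then form a torsion theory.  By
Corollary~\ref{cor-countable}, every torsion theory with a countable
generator arises in this way.  The countability hypothesis cannot be
dropped.

\begin{theorem}\label{thm-Landweber}
A Landweber exact module that kills every comodule in $\cat{U}$ also
kills every comodule in $\cat{V}$.
\end{theorem}

Applying this to the $F_{a}$, we see that $\sigma(\cat{U})$ and
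$\sigma(\cat{V})$ have the same union.  So one cannot replace the
$\sigma$-ideals in Theorem~\ref{thm-main} by their unions.

\begin{proof}
Let $L$ be such a module, and let $y\in L$.  We must show that
$y\in\fa_{W}L$.  For a set $G$ of nodes, let $\fb(G)$ be the invariant
ideal generated by $J$ and the $x_{s}$ with $s\in G$.

Any chain $P$ is contained in the tree $R$ of initial segments of some
point of $\N^{\N}$.  We have $M_{R}\in\cat{U}$ and
$\fa_{R}=\fb(W\setminus R)$, so $L=\fb(W\setminus R)L$.  Thus
$y\in\fb(G)L$ for some finite set $G$ disjoint from $P$.  The chains
form a closed subspace of the compact space $2^{W}$, and those disjoint
from a given finite set form an open subset of it.  So there are finite
sets $G_{1},\dotsc,G_{r}$ such that $y\in\fb(G_{i})L$ for all $i$, and
every chain is disjoint from some $G_{i}$.

Put $\fb=\bigcap_{i}\fb(G_{i})$.  Modulo $J$, this ideal is spanned by
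the $mx_{F}$ such that $F$ meets every $G_{i}$.  No such $F$ is a chain,
so $\fb\subseteq\fa_{W}$.  The monomorphism of comodules
$A/\fb\to\bigoplus_{i}A/\fb(G_{i})$ remains a monomorphism after
tensoring with $L$.  Hence $y\in\fb L\subseteq\fa_{W}L$.
\end{proof}

\subsection{Borel invariants}

Finally, one might hope for a simple test for when two cyclic comodules
generate the same torsion theory, like the test for regular ideals in
Theorem~\ref{thm-regular}.  To make this precise, identify an ideal with
its set of homogeneous elements.  An ideal is invariant if and only if,
along with any $b$, it contains the coefficients of $\eta_{R}(b)$ as a
polynomial in the $t_{i}$.  So the invariant ideals form a closed
subspace $Y$ of the Cantor space $2^{H}$.  Write $I\sim I'$ if
$\gen{A/I}=\gen{A/I'}$.

We use one fact from descriptive set theory.  In the closed subspace of
$2^{W}$ consisting of the trees, the set of trees with no branches is
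complete coanalytic, and in particular is not
analytic~\cite[Theorem~27.1]{Kec}.

\begin{theorem}\label{thm-Borel}
The relation $\sim$ is a complete coanalytic subset of $Y\times Y$, and
the equivalence class of $(p,v_{1}^{p},v_{2}^{p^{2}},\dotsc)$ is a
complete coanalytic subset of $Y$.  There is no Borel map $f$ from $Y$
to a Polish space with an analytic equivalence relation $\approx$ such
that $I\sim I'$ if and only if $f(I)\approx f(I')$.
\end{theorem}

For instance, one cannot assign in a Borel way a real number, or a
countable algebraic structure up to isomorphism, that is a complete
invariant of $\gen{A/I}$.

\begin{proof}
By Proposition~\ref{prop-criterion}(c), $A/I\in\gen{A/I'}$ if and only
if, for every $K\in Y$ with $I\subseteq K$ and $1\notin K$, there is a
$b\in H\setminus K$ such that $bI'\subseteq K$.  The only quantifier
over an uncountable set here is the universal quantifier over $K$.
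Hence this condition is coanalytic, and so is $\sim$.

An element $b$ is in $\fa_{S}$ if and only if none of the basis elements
$mx_{F}$ that occur in $b$ modulo $J$ has $F$ a chain in $S$.  This
depends on only finitely many nodes, so $S\mapsto\fa_{S}$ is continuous.
The comodule $M_{\emptyset}$ is always a quotient of $M_{S}$.  So
Proposition~\ref{prop-trees}, with $\cat{R}$ empty, shows that
$\fa_{S}\sim\fa_{\emptyset}$ if and only if $S$ has no branches.  This
proves both completeness statements.  If $f$ existed, the trees with no
branches would form the analytic set
$\{S\mid f(\fa_{S})\approx f(\fa_{\emptyset})\}$, which is impossible.
\end{proof}

\begin{thebibliography}{KLW87}

\bibitem[Bas60]{Bass}
H.~Bass, \emph{Finitistic dimension and a homological generalization of
semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960),
466--488.

\bibitem[BH18]{BH}
T.~Barthel and D.~Heard, \emph{Algebraic chromatic homotopy theory for
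$BP_{*}BP$-comodules}, Proc. London Math. Soc. (3) \textbf{117} (2018),
1135--1180.

\bibitem[CLO07]{CLO}
D.~Cox, J.~Little, and D.~O'Shea, \emph{Ideals, varieties, and
algorithms}, third ed., Springer, New York, 2007.

\bibitem[DP08]{DP}
W.~G. Dwyer and J.~H. Palmieri, \emph{The Bousfield lattice for
truncated polynomial algebras}, Homology Homotopy Appl. \textbf{10}
(2008), no.~1, 413--436.

\bibitem[Gab62]{Gab}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math.
France \textbf{90} (1962), 323--448.

\bibitem[Hov04]{Hov}
M.~Hovey, \emph{Homotopy theory of comodules over a Hopf algebroid},
Contemp. Math., vol.~346, Amer. Math. Soc., Providence, RI, 2004,
pp.~261--304.

\bibitem[HS05]{HS}
M.~Hovey and N.~Strickland, \emph{Comodules and Landweber exact homology
theories}, Adv. Math. \textbf{192} (2005), 427--456;
arXiv:math/0301232.

\bibitem[JLR96]{JLR}
A.~Jeanneret, P.~S. Landweber, and D.~C. Ravenel, \emph{A note on the
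thick subcategory theorem}, Progr. Math., vol.~136, Birkh\"auser, Basel,
1996, pp.~235--238.

\bibitem[Kec95]{Kec}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts
in Mathematics, vol.~156, Springer, New York, 1995.

\bibitem[KLW87]{KLW}
A.~S. Kechris, A.~Louveau, and W.~H. Woodin, \emph{The structure of
$\sigma$-ideals of compact sets}, Trans. Amer. Math. Soc. \textbf{301}
(1987), 263--288.

\bibitem[Lan75]{Lan}
P.~S. Landweber, \emph{Invariant regular ideals in Brown--Peterson
homology}, Duke Math. J. \textbf{42} (1975), 499--505.

\bibitem[Rav84]{Rav84}
D.~C. Ravenel, \emph{Localization with respect to certain periodic
homology theories}, Amer. J. Math. \textbf{106} (1984), 351--414.

\bibitem[Rav86]{Rav86}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of
spheres}, Academic Press, 1986.

\bibitem[Ste75]{Ste}
B.~Stenstr\"om, \emph{Rings of quotients}, Springer, Berlin, 1975.

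\end{thebibliography}

\end{document}
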